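\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\varp}{\varepsilon}

\begin{document}

\title{There is a non-trivial proper family of reals, in ZFC}
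\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that for some arithmetically closed
$\cA \subsetneq \cP(\omega)$ of cardinality continuum, the forcing notion
$(\cA \cap [\omega]^{\aleph_0},\supseteq^*)$ is proper and adds no reals.
This answers a question of Gitman. Such a family cannot be analytic, and its
forcing cannot have an $\aleph_1$-complete dense subset.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent
\S0 \quad Introduction, pg.~\pageref{intro}
\begin{enumerate}
\item[{}] [The question and the two theorems, \ref{main} and \ref{limit}.]
\end{enumerate}

\noindent
\S1 \quad Idempotent ultrafilters on words, pg.~\pageref{words}
\begin{enumerate}
\item[{}] [To each finite layered alphabet we attach an idempotent
ultrafilter. These agree when letters are erased (\ref{erase}), and when one
layer selects arbitrary places from the layer below it (\ref{select}).]
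\end{enumerate}

\noindent
\S2 \quad Good tuples, pg.~\pageref{good}
\begin{enumerate}
\item[{}] [We build $\omega_1$ levels of continuum many sets. No finite tuple
of them defines a given real $z$, even after selections, and each level
dominates the earlier ones (\ref{goodprop}).]
\end{enumerate}

\noindent
\S3 \quad The family, pg.~\pageref{family}
\begin{enumerate}
\item[{}] [At limit levels we add lower bounds to enough decreasing sequences
for properness. The real $z$ is still omitted (\ref{represent}).]
\end{enumerate}

\noindent
\S4 \quad Complete and analytic families, pg.~\pageref{limits}
\begin{enumerate}
\item[{}] [If too many sequences have lower bounds, then every real is in the
family.]
\end{enumerate}

\section{Introduction}\label{intro}

We ask for which $\cA \subseteq \cP(\omega)$ the infinite members of $\cA$,
ordered by almost inclusion, form a proper forcing notion.

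\begin{definition}\label{fam}
1) A \emph{family} is a non-empty $\cA \subseteq \cP(\omega)$ which contains
every set arithmetically definable from finitely many of its members.

\noindent
2) $\bbP_\cA$ is $(\cA \cap [\omega]^{\aleph_0},\supseteq^*)$, so smaller sets
are stronger conditions. The family $\cA$ is \emph{proper} when $\bbP_\cA$ is.

\noindent
3) $\bbP_\cA$ is \emph{totally proper} when the following holds. Let $\chi$ be
large, let $N \prec (\cH(\chi),\in)$ be countable with $\cA \in N$, and let
$A \in \bbP_\cA \cap N$. Then there is $B \in \bbP_\cA$ with $B \subseteq^* A$
such that for each dense $D \in N$, the set $B$ is almost included in a member
of $D \cap N$.
\end{definition}

A totally proper forcing is proper and adds no $\omega$-sequence of ordinals.

Proper families come from Scott's problem, which asks which subsets of
$\cP(\omega)$ are standard systems of models of Peano arithmetic. Knight and
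Nadel \cite{KN} settled it for cardinality $\aleph_1$. Continuing Engstr\"om
\cite{Eng}, Gitman \cite{Gi1} proved that under PFA every proper family is a
standard system.

Countable families and $\cP(\omega)$ are trivially proper, and further examples
have been hard to find. Gitman \cite{Gi2} forced examples of cardinality
$\aleph_1$. Shelah \cite{Sh} studied the reals of a ground model as a
candidate. If the ground model satisfies CH and its reals stay non-meagre, they
form a proper family. If CH fails there, he showed that under further
hypotheses many forcings which add a real make them improper. In ZFC, improper
families were constructed by Enayat \cite{En} and by Enayat and Shelah
\cite{EnSh}. Gitman \cite{Gi1,Gi2} asked whether one can prove that there is an
uncountable proper family other than $\cP(\omega)$. We show that one can, with
no hypothesis beyond ZFC.

\begin{theorem}\label{main}
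Let $\Gamma$ be a countable set of Borel functions, each from a finite power of
$\cP(\omega)$ to $\cP(\omega)$. For all but countably many $z \subseteq \omega$
there is a family $\cA$ such that:
\begin{enumerate}
\item[(a)] $\cA$ is closed under $\Gamma$ and $z \notin \cA$
\item[(b)] $|\cA| = 2^{\aleph_0}$
\item[(c)] $\bbP_\cA$ is totally proper
\item[(d)] $\cA$ is the standard system of an elementary extension of
$(\omega,+,\cdot)$.
\end{enumerate}
\end{theorem}

Constant functions are allowed in $\Gamma$, so $\cA$ may be required to include
any given countable set of reals.

Gitman \cite{Gi2} observed that $\bbP_\cA$ is $\aleph_1$-complete only for
$\cA = \cP(\omega)$. The next theorem strengthens this. It also shows that the
family of \ref{main} cannot be made analytic.

\begin{theorem}\label{limit}
A family $\cA$ is equal to $\cP(\omega)$ when at least one of the following
holds:
\begin{enumerate}
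\item[(a)] restricted to the extensions of some condition, $\bbP_\cA$ is
strategically $\aleph_1$-complete, e.g.\ it has an $\aleph_1$-complete dense
subset
\item[(b)] $\cA$ is analytic and some condition of $\bbP_\cA$ forces that no
$\omega$-sequence of ordinals is added.
\end{enumerate}
\end{theorem}

\begin{discussion}\label{idea}
For properness we have to add lower bounds to continuum many decreasing
sequences. In ZFC we cannot make each new bound generic over all the earlier
ones. Moreover, the proof of \ref{limit} shows that two badly chosen bounds
together define any prescribed real.

So we first prepare sets $T_\eta$ for $\eta < \omega_1$. Each $T_\eta$ is so
homogeneous over the levels below $\eta$ that a set which picks one point of
$T_\eta$ from each of certain intervals carries no useful information, however
the points are picked. We then add bounds only to sequences which are thinned
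by $T_\eta$ for many $\eta$, where ``many'' refers to an ultrafilter. Finitely
many such sequences share an $\eta$. Their bounds are then definable from lower
levels and from harmless selections out of $T_\eta$.

Several ingredients are known. That all subsets of a suitable set can avoid a
given real goes back to Soare \cite{So}. We use the Galvin--Glazer method of
idempotents \cite{HS}, for located words as in Bergelson, Blass and Hindman
\cite{BBH}. Claim \ref{ramsey} is a form of Louveau's Ramsey theorem
\cite{Lo}. Synchronizing continuum many objects by an ultrafilter is in the
spirit of the non-meagre Turing independent set of Kumar and Shelah
\cite{KuSh}. The coding in \S4 is related to those of Groszek and Slaman
\cite{GS} and of Veli\v{c}kovi\'c and Woodin \cite{VW}.
\end{discussion}

\begin{notation}\label{notation}
1) For infinite $A \subseteq \omega$ let $A(0) < A(1) < \dots$ list $A$, and let
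$A \circ T = \{A(n) : n \in T\}$. ``Almost all'' means all but finitely many.
Functions from $\omega$ to $\omega$ are identified with codes of their graphs.

\noindent
2) Fix $\Gamma$ as in \ref{main}. An \emph{operation} is a composition of
members of $\Gamma$ and arithmetically definable functions. There are countably
many operations, and they are Borel. Let $\cl(X)$ be the closure of $X$ under
the operations.

\noindent
3) Fix a non-principal ultrafilter $\cU$ on $\omega$. For an ultrafilter $p$,
``for $p$-most $w$'' means for all $w$ in some member of $p$.
\end{notation}

\section{Idempotent ultrafilters on words}\label{words}

\begin{definition}\label{semigroup}
1) A \emph{word} is a finite partial function from $\omega$ to $\omega$. We
call its arguments \emph{places} and its values \emph{letters}. Let $v < w$
mean that each place of $v$ is smaller than each place of $w$.

\noindent
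2) $\bbS$ is the space of ultrafilters on the set of words which contain
$\{w : \Dom(w) \cap n = \emptyset\}$ for every $n$. For a set $A$ of words let
$A_v = \{w : v < w,\ v \cup w \in A\}$. For $p,q \in \bbS$ define $pq$ by
\[
A \in pq \iff \{v : A_v \in q\} \in p .
\]

\noindent
3) Let $1 \in \bbS$ be the principal ultrafilter at the empty word. For a
letter $a$ let $u_a \in \bbS$ be the image of $\cU$ under
$n \mapsto \{(n,a)\}$.
\end{definition}

As usual, $\bbS$ is a compact semigroup with identity $1$ in which each map
$p \mapsto pq$ is continuous. Erasing some letters and renaming others induces
a continuous homomorphism of $\bbS$.

\begin{claim}\label{power}
There is $e : \bbS \to \bbS$ such that:
\begin{enumerate}
\item[(a)] each $e(s)$ is idempotent
\item[(b)] a closed subsemigroup of $\bbS^n$ which contains $(s_1,\dots,s_n)$
also contains $(e(s_1),\dots,e(s_n))$.
\end{enumerate}
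Consequently $e$ fixes idempotents and commutes with continuous homomorphisms
of $\bbS$.
\end{claim}

\begin{proof}
In the power $\bbS^{\bbS}$ take the smallest closed subsemigroup containing the
identity function. By the Ellis--Numakura lemma \cite[2.5]{HS} it has an
idempotent $e$. Clause (b) holds because the preimage of a closed subsemigroup
under a projection is a closed subsemigroup. For the last sentence apply (b) to
a singleton and to the graph of the homomorphism.
\end{proof}

\begin{definition}\label{diagram}
1) A \emph{diagram} $F$ is a finite set of letters divided into non-empty
\emph{layers}. The layers are linearly ordered from bottom to top, and each
layer is linearly ordered. $F \conc F'$ is the diagram with the layers of $F'$
placed above those of $F$. An \emph{$F$-word} is a word with letters from $F$.

\noindent
2) An \emph{embedding} $\iota : F \to G$ is an injection which preserves
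``being in the same layer'', the order of the layers, and the order inside
layers. For a word $w$, we get $\iota^* w$ by erasing the letters outside the
range of $\iota$ and renaming the others by $\iota^{-1}$.

\noindent
3) An $F$-word is \emph{regular} when for each layer $a_1 < \dots < a_m$ of
$F$, the letters of this layer, read from left to right, spell
$(a_1 \dots a_m)^n$ for some $n \ge 1$.

\noindent
4) We define $p_F \in \bbS$ by induction on the number of layers. Let
$p_\emptyset = 1$. If $a_1 < \dots < a_m$ is the top layer of $F$, the rest of
$F$ is $F^-$, and $p = p_{F^-}$, then
\[
g_F = p\,u_{a_1}\,p\,u_{a_2}\,p \cdots p\,u_{a_m}\,p, \qquad p_F = e(g_F).
\]
\end{definition}

\begin{claim}\label{erase}
1) $p_F$ is idempotent, and $p_F$-most words are regular $F$-words.

\noindent
2) If $\iota : F \to G$ is an embedding, then $\iota^*(p_G) = p_F$.
\end{claim}

\begin{proof}
1) The ultrafilters concentrating on regular $F$-words form a closed
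subsemigroup. By induction it contains $g_F$, hence also $p_F$.

2) We use induction on the number of layers of $G$. If the range of $\iota$
misses the top layer of $G$, then $\iota^*(g_G)$ is a power of $p_F$, so it
equals $p_F$. Otherwise $\iota$ embeds $F^-$ into $G^-$. Since $p_{F^-}$ is
idempotent, we get $\iota^*(g_G) = g_F$. In both cases apply \ref{power}.
\end{proof}

By \ref{erase}(2) we may identify isomorphic diagrams.

\begin{definition}\label{contraction}
Assume that the diagram $F^+$ has a layer $\{\tau\}$, and that the next layer
above it is $L = \{a_1 < a'_1 < \dots < a_m < a'_m\}$.

\noindent
1) Removing $\tau,a'_1,\dots,a'_m$ from $F^+$ gives a diagram $F$, called a
\emph{contraction} of $F^+$.

\noindent
2) A word is \emph{paired} when its letters from $L$, read from left to right,
form a (possibly empty) string of pairs $a_i a'_i$. The two places of such a
pair form an \emph{$i$-bracket}. Note that regular $F^+$-words are paired.

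\noindent
3) A \emph{selection} from a paired word is obtained as follows. Inside each
bracket choose one place carrying $\tau$. Erase all letters of
$L \cup \{\tau\}$. Then write $a_i$ at the place chosen in each $i$-bracket.
\end{definition}

The point of the next claim is that it speaks of \emph{all} selections.

\begin{claim}\label{select}
If $F$ is a contraction of $F^+$ and $A \in p_F$, then for $p_{F^+}$-most $w$,
every selection from $w$ belongs to $A$.
\end{claim}

\begin{proof}
Let $R$ be the set of $(s,s') \in \bbS^2$ such that for every $A \in s'$,
$s$-most words are paired and have all their selections in $A$. We have to show
that $(p_{F^+},p_F) \in R$.
\begin{enumerate}
\item[$(*)_1$] $R$ is a closed subsemigroup of $\bbS^2$.
\end{enumerate}
[Why? Failure of the definition for a fixed $A$ is an open condition, so $R$ is
closed. Let $(s_1,s'_1),(s_2,s'_2) \in R$ and $A \in s'_1 s'_2$. For $s_1$-most
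$v$, each of the finitely many selections $v'$ from $v$ satisfies
$A_{v'} \in s'_2$. Given such a $v$, for $s_2$-most $w > v$ every selection
from $w$ lies in all these sets $A_{v'}$. Finally, a selection from $v \cup w$
is the union of a selection from $v$ and a selection from $w$.]

Let $F_0$ be the part of $F^+$ below $\tau$. Put $p = p_{F_0}$ and
$q = p_{F_0 \conc \{\tau\}} = e(p\,u_\tau\,p)$. Let $\pi$ erase $\tau$. By
\ref{erase} we have $\pi(q) = p$, so
\begin{enumerate}
\item[$(*)_2$] $(q,p) \in R$.
\end{enumerate}
Next,
\begin{enumerate}
\item[$(*)_3$] $(u_{a_i}\,q\,u_{a'_i},\ p\,u_{a_i}\,p) \in R$ for each $i$.
\end{enumerate}
[Why? Put $r = p\,u_{a_i}\,p$, so $rp = pr = r$. Let $\Sel(w)$ be the set of
words obtained from $w$ by changing one occurrence of $\tau$ to $a_i$ and
erasing the other occurrences. Let $Q$ be the set of $s \in \bbS$ such that
$\pi(s) = p$ and, for every $A \in r$, $s$-most $w$ satisfy
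$\Sel(w) \subseteq A$. It suffices to show that $q \in Q$. Clearly $Q$ is
closed and contains $p\,u_\tau\,p$. So by \ref{power} it is enough to check
that $Q$ is a subsemigroup.

Let $s_1,s_2 \in Q$ and $A \in r$. For $v < w$ we have
\[
\Sel(v \cup w) = \{v' \cup \pi w : v' \in \Sel(v)\} \cup
\{\pi v \cup w' : w' \in \Sel(w)\}.
\]
As $A \in rp$, for $s_1$-most $v$ all $v' \in \Sel(v)$ satisfy $A_{v'} \in p$.
Then for $s_2$-most $w$ the first set on the right is included in $A$. As
$A \in pr$, for $s_1$-most $v$ we have $A_{\pi v} \in r$. Then for $s_2$-most
$w$ the second set is included in $A$. Also $\pi(s_1s_2) = pp = p$, so
$s_1 s_2 \in Q$.]

Multiplying the pairs from $(*)_2$ and $(*)_3$ alternately, we get
$(g_{F^+},g_F) \in R$ in the case that $L$ is the top layer. By \ref{power},
$(p_{F^+},p_F) \in R$ in this case. For every letter
$c \notin L \cup \{\tau\}$ we have $(u_c,u_c) \in R$. So the general case
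follows from $(*)_1$ and \ref{power}, by induction on the number of layers
above $L$.
\end{proof}

\section{Good tuples}\label{good}

\begin{definition}\label{accept}
Let $F$ be a non-empty diagram.

\noindent
1) An \emph{infinite $F$-word} is an infinite partial function from $\omega$ to
$F$. We also view it as a tuple of pairwise disjoint subsets of $\omega$
indexed by $F$.

\noindent
2) A \emph{strategy} $S$ assigns to each $F$-word $\rho$ a set
$S(\rho) \in p_F$ of regular words $v > \rho$. We say that $x$ \emph{follows
$S$ from $\sigma$} when $x = \sigma \cup \bigcup_i v_i$, where
$v_i \in S(\sigma \cup v_0 \cup \dots \cup v_{i-1})$ for every $i<\omega$.

\noindent
3) An $F$-word $\sigma$ \emph{accepts} a set $\cB$ when for some strategy $S$,
every $x$ which follows $S$ from $\sigma$ is in $\cB$. The set $\cB$ is
\emph{large} when every $F$-word accepts it.
\end{definition}

\begin{claim}\label{ramsey}
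If $\cB$ is a Borel set of infinite $F$-words, then each $F$-word $\sigma$
accepts exactly one of $\cB$ and its complement.
\end{claim}

\begin{proof}
It cannot accept both, since two strategies can be intersected.

Consider the following game. In round $i$ the first player chooses a set
$A_i \in p_F$ of regular words above $\sigma \cup v_0 \cup \dots \cup v_{i-1}$,
and the second player chooses $v_i \in A_i$. The first player wins if
$\sigma \cup \bigcup_i v_i \in \cB$. The game is determined by Martin's theorem
\cite[20.5]{Ke}.

A winning strategy for the first player assigns a member of $p_F$ to each
sequence $\langle v_0,\dots,v_{i-1}\rangle$, in such a way that obeying these
sets leads into $\cB$. Now suppose that the second player has a winning
strategy. At any position, the set of answers which it can give meets every
member of $p_F$, so it belongs to $p_F$. Fix for each answer one move which
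provokes it. We get an assignment of the same kind for the complement of $\cB$.

A word can be cut into consecutive non-empty words in only finitely many ways.
So, taking finite intersections, we get a strategy in the sense of
\ref{accept}.
\end{proof}

\begin{claim}\label{large}
1) For all but countably many $z \subseteq \omega$, the set
$\{x : \Phi(x) \ne z\}$ is large for every non-empty diagram $F$ and every
operation $\Phi$ on tuples indexed by $F$.

\noindent
2) Let $F \neq \emptyset$, let $F^+ = F \conc \{a < a'\}$, and let $\Phi$ be a
Borel function from infinite $F$-words to ${}^\omega\omega$. For an $F^+$-word
$x$, finite or infinite, let $x^-$ be the result of erasing $a$ and $a'$. Then
the set of infinite $F^+$-words $x$ with the following property is large:
\begin{enumerate}
\item[$\odot$] $x^-$ is infinite, and $\Phi(x^-)(l) < r$ for almost all pairs
$l < r$ which are consecutive among the places carrying $a$ or $a'$.
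\end{enumerate}
\end{claim}

\begin{proof}
1) Given $F,\Phi,\sigma$, let $z_{F,\Phi,\sigma}$ be the set of $n$ such that
$\sigma$ accepts $\{x : n \in \Phi(x)\}$. Let $z$ differ from these countably
many sets. If $z$ and $z_{F,\Phi,\sigma}$ disagree at $n$, then by \ref{ramsey}
the word $\sigma$ accepts the set of $x$ such that $\Phi(x)$ and $z$ disagree
at $n$.

2) Put $p = p_F$. Say that an $F$-word $\sigma$ \emph{settles} $l$ when it
accepts $\{x : \Phi(x)(l) = m\}$ for some $m$. In this case write
$m = m(\sigma,l)$, and fix a strategy $S_{\sigma,l}$ witnessing it.
\begin{enumerate}
\item[$(*)_1$] For all $\sigma$ and $l$, for $p$-most $v$ the word
$\sigma \cup v$ settles $l$.
\end{enumerate}
[Why? Let $X$ be the set of $F$-words which do not settle $l$, and let
$X^* = \{\rho : X_\rho \in p\}$. Suppose that $\sigma \in X^*$. Since $p = pp$,
if $\rho \in X^*$ then $\rho \cup v \in X \cap X^*$ for $p$-most $v$. By
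\ref{ramsey}, every member of $X$ accepts $\{x : \Phi(x)(l) \ne j\}$ for every
$j$. So we can choose $\rho_0,\rho_1,\ldots \in X \cap X^*$ such that, for all
$j \le i$, the word $\rho_{i+1} \setminus \rho_i$ is allowed at $\rho_i$ by a
strategy witnessing that $\rho_j$ accepts $\{x : \Phi(x)(l) \ne j\}$. For
$x = \bigcup_i \rho_i$ we get $\Phi(x)(l) \neq j$ for every $j$, which is
absurd.]

For an $F^+$-word $\rho$ let $|\rho|$ be its largest place, or $0$ if it is
empty. Let $A(\rho)$ be the set of regular $F$-words $v > \rho$ such that for
every $l \le |\rho|$:
\begin{enumerate}
\item[(i)] $\rho^- \cup v$ settles $l$
\item[(ii)] $v \in S_{\sigma,l}(\rho^-)$ for each initial segment $\sigma$ of
$\rho^-$ which settles $l$.
\end{enumerate}
By $(*)_1$ we have $A(\rho) \in p$. Let $\beta(\rho)$ be a number greater than
$|\rho|$ and greater than $m(\rho^-,l)$ for each $l \le |\rho|$ settled by
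$\rho^-$.

Call $w > \rho$ \emph{legal after} $\rho$ when it can be cut into consecutive
pieces as follows. For each piece let $\rho'$ be the union of $\rho$ and the
earlier pieces. Then the piece is either a member of $A(\rho')$, or a single
letter $a$ or $a'$ at a place $\ge \beta(\rho')$. Moreover, each piece of the
second kind comes immediately after a piece of the first kind.
\begin{enumerate}
\item[$(*)_2$] For every $\rho$, $p_{F^+}$-most words are legal after $\rho$.
\end{enumerate}
[Why? The $s \in \bbS$ such that for every $\rho$, $s$-most words are legal
after $\rho$, form a closed subsemigroup. It contains
$g_{F^+} = p\,u_a\,p\,u_{a'}\,p$.]

Let $S(\rho)$ be the set of regular $F^+$-words which are legal after $\rho$,
and let $x$ follow $S$ from some word $\rho_0$. Let $l < r$ be consecutive
places carrying $a$ or $a'$, both beyond $\rho_0$, and put
$\sigma = (x \rest r)^-$. The piece just before $r$ is of the first kind and
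lies above $l$. So $\sigma$ settles $l$ by (i), and $m(\sigma,l) < r$ by the
choice of $\beta$. By (ii), the later pieces of the first kind show that $x^-$
follows $S_{\sigma,l}$ from $\sigma$. Hence $\Phi(x^-)(l) = m(\sigma,l) < r$.
\end{proof}

From now on $z$ is fixed and satisfies \ref{large}(1).

\begin{definition}\label{base}
1) Consider the countably many large sets given by \ref{large}(1), and by
\ref{large}(2) for operations $\Phi$ with values in ${}^\omega\omega$. For such
a set $\cB$ of infinite $F$-words, choose for each $\sigma$ a strategy
$S_\sigma$ witnessing that $\sigma$ accepts $\cB$. Define
$E_\cB : \omega \to p_F$ by
\[
E_\cB(n) = \bigcap \{S_\sigma(\rho) : \sigma,\rho \text{ are $F$-words with all
places} < n\}.
\]

\noindent
2) If $F$ is a contraction of $F^+$ and $E : \omega \to p_F$, let $E^+(n)$ be
the set of regular $F^+$-words all of whose selections are in $E(n)$. By
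\ref{select}, $E^+ : \omega \to p_{F^+}$. Close the set of pairs $(F,E_\cB)$
under $(F,E) \mapsto (F^+,E^+)$. Call the resulting countable set $\cE$, and
fix a list of it.

\noindent
3) Let $G_k$ be the diagram with letters $(i,s,\varp)$ for $i \le k$,
$s \in {}^k2$ and $\varp < 2$. The letter $(i,s,\varp)$ is in the $i$-th layer,
and each layer is ordered lexicographically.

\noindent
4) Choose $0 = n_0 < n_1 < \dots$ and regular $G_k$-words $w_k$ with places in
$[n_k,n_{k+1})$ such that
\[
\iota^* w_k \in E(n_k)
\]
for each of the first $k$ pairs $(F,E) \in \cE$ and each embedding
$\iota : F \to G_k$. Given $n_k$, these are finitely many demands on $w_k$, and
by \ref{erase} each of them holds for $p_{G_k}$-most words.

\noindent
5) Fix functions $f_\xi \in \prod_k (k+1)$ for $\xi < \omega_1$ such that
$\xi < \zeta$ implies $f_\xi(k) < f_\zeta(k)$ for almost all $k$. (Choose them
by induction, keeping $k - f_\xi(k) \to \infty$.) An \emph{index of level
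$\xi$} is a triple $(\xi,y,\varp)$ with $y \in {}^\omega 2$ and $\varp < 2$.
For such an index let
\[
Z_{\xi,y,\varp} = \bigcup_{k<\omega}
\{n : w_k(n) = (f_\xi(k),\,y \rest k,\,\varp)\}.
\]
A finite set $H$ of indices is viewed as a diagram, whose layers are the levels
and are ordered lexicographically. Let $\bar Z_H$ be the corresponding tuple of
sets.

\noindent
6) A tuple $\bar Y = \langle Y_a : a \in F\rangle$ of subsets of $\omega$ is
\emph{good for $F$} when the following holds for every $(F,E) \in \cE$. For
almost all $k$, the sets $Y_a \cap [n_k,n_{k+1})$ are pairwise disjoint and
form a word which belongs to $E(n_k)$. The empty tuple is good.

\noindent
7) A \emph{bracket} of a pair of infinite sets $(Y,Y')$ is an interval $(l,r)$
with $l \in Y$ and $r = \min(Y' \setminus (l+1))$. A bracket of $(\xi,y)$ means
a bracket of $(Z_{\xi,y,0},Z_{\xi,y,1})$.
\end{definition}

Every word in a set $E(n)$ is regular. So for a good tuple, the brackets of
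\ref{base}(7) agree with those of \ref{contraction}, up to finitely many.

\begin{claim}\label{goodprop}
1) $\bar Z_H$ is good for $H$, for every finite set $H$ of indices.

\noindent
2) Let $F$ be a contraction of $F^+$ as in \ref{contraction}, and let $\bar Y$
be good for $F^+$. For each $i$, let $Y'_i$ consist, up to a finite set, of one
point of $Y_\tau$ from each bracket of $(Y_{a_i},Y_{a'_i})$. Remove $Y_\tau$
and the sets $Y_{a'_i}$ from $\bar Y$, and replace each $Y_{a_i}$ by $Y'_i$.
The resulting tuple is good for $F$.

\noindent
3) If $\bar Y$ is good and non-empty, then $z \notin \cl(\bar Y)$.

\noindent
4) If $F \ne \emptyset$ and $\bar Y \conc \langle Y,Y'\rangle$ is good for
$F \conc \{a < a'\}$, then every function $h \in \cl(\bar Y)$ satisfies
$h(l) < r$ for almost all brackets $(l,r)$ of $(Y,Y')$.
\end{claim}

\begin{proof}
1) For large $k$, the map
$\iota : (\xi,y,\varp) \mapsto (f_\xi(k),y \rest k,\varp)$ embeds $H$ into
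$G_k$, and the word formed by $\bar Z_H$ on $[n_k,n_{k+1})$ is $\iota^* w_k$.

2) Let $(F,E) \in \cE$. For almost all $k$, the word formed by $\bar Y$ on
$[n_k,n_{k+1})$ is in $E^+(n_k)$, and the word formed by the new tuple is a
selection from it.

3), 4) After a finite change, a non-empty good tuple is an infinite word
$x = \bigcup_k v_k$, where $v_k$ is its part in $[n_k,n_{k+1})$. Let $\cB$ be
one of the sets from \ref{base}(1) for its diagram. Choose $k_0$ such that
$v_k \in E_\cB(n_k)$ for all $k \ge k_0$, and put $\sigma = x \rest n_{k_0}$.
Then $x$ follows $S_\sigma$ from $\sigma$, so $x \in \cB$.

A finite change does not affect $\cl$. So every member of the closure of the
tuple is $\Phi(x)$ for some operation $\Phi$, and this gives 3). In 4) we
similarly have $h = \Phi(x^-)$. We may assume that all values of $\Phi$ are in
${}^\omega\omega$, by changing the other values to the zero function. Now use
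$\odot$ of \ref{large}(2).
\end{proof}

\section{The family}\label{family}

For each limit $\xi < \omega_1$ fix an increasing sequence
$\langle \eta^\xi_m : m < \omega\rangle$ of successor ordinals with limit
$\xi$.

\begin{definition}\label{gen}
We define the \emph{generators of level $\xi$} by induction on
$\xi < \omega_1$. Let $\cA_\xi$ be the closure under $\cl$ of the generators of
levels $< \xi$, and let $\cA = \cA_{\omega_1}$.

\smallskip\noindent
\underline{Case 1}: $\xi$ is $0$ or a successor.

The generators are the sets $Z_{\xi,y,0}$ for $y \in {}^\omega 2$. Let $T_\xi$
be the one for which $y$ is constantly $0$.

\smallskip\noindent
\underline{Case 2}: $\xi$ is a limit.

A \emph{tower} is a $\subseteq$-decreasing sequence
$t = \langle A_j : j < \omega\rangle$ of infinite members of $\cA_\xi$. It is
\emph{thinned at $\eta$} when $A_j \subseteq C \circ T_\eta$ for some $j$ and
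some infinite $C \in \cA_\eta$. It is \emph{admissible} when
\[
\{m : t \text{ is thinned at } \eta^\xi_m\} \in \cU .
\]
There are at most $2^{\aleph_0}$ admissible towers, so we can give them
pairwise distinct tags $y_t \in {}^\omega 2$.

Let $t$ be admissible. By \ref{represent}(b) below, for each $j$ we have
$A_j(l+1) < r$ for almost all brackets $(l,r)$ of $(\xi,y_t)$. So to almost
every such bracket $I = (l,r)$ we can attach a number $j(I)$ such that
$j(I) \to \infty$ and
\[
b_I := A_{j(I)}(l+1) < r .
\]
Let $B_t$ be the set of these numbers $b_I$. It is infinite, and
$B_t \subseteq^* A_j$ for every $j$. The generators of level $\xi$ are the sets
$B_t$ for admissible $t$.
\end{definition}

Note that for limit $\xi$ the sets $Z_{\xi,y,\varp}$ are not taken as
generators.

\begin{claim}\label{represent}
For every $\xi \le \omega_1$ the generators of levels $< \xi$ are well defined,
and:
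\begin{enumerate}
\item[(a)] for every finite set $X$ of them there are a diagram $F$ and a tuple
$\bar Y$ indexed by $F$, non-empty if $X$ is, such that:
\begin{enumerate}
\item[$(\alpha)$] $X \subseteq \cl(\bar Y)$
\item[$(\beta)$] $\bar Y \conc \bar Z_H$ is good for $F \conc H$, for every
finite set $H$ of indices of levels $\ge \xi$
\end{enumerate}
\item[(b)] if $0 < \xi < \omega_1$, $y \in {}^\omega 2$ and $h \in \cA_\xi$ is
a function, then $h(l) < r$ for almost all brackets $(l,r)$ of $(\xi,y)$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\xi$. The generators of a level $\zeta < \xi$ are well
defined by clause (b) for $\zeta$. Clause (b) for $\xi$ follows from clause (a)
for $\xi$ and \ref{goodprop}(4): take a non-empty $X$ with $h \in \cl(X)$, and
$H = \{(\xi,y,0),(\xi,y,1)\}$.

So we prove (a). If $X = \emptyset$, use \ref{goodprop}(1). Otherwise let
$\zeta < \xi$ be the largest level of a member of $X$, and let $X_0$ be the set
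of members of $X$ of lower level.

\smallskip\noindent
\underline{If $\zeta$ is not a limit}, apply (a) for $\zeta$ to $X_0$, and
append the members of $X$ of level $\zeta$ to the tuple as a new top layer.
These have the form $Z_{\zeta,y,0}$, so $(\beta)$ for $\xi$ is an instance of
$(\beta)$ for $\zeta$.

\smallskip\noindent
\underline{If $\zeta$ is a limit}, let $B_{t_1},\dots,B_{t_k}$ be the members
of $X$ of level $\zeta$, listed in the lexicographic order of their tags. The
towers are admissible and $\cU$ is a non-principal ultrafilter. So we can find
$\eta = \eta^\zeta_m$ such that:
\begin{enumerate}
\item[$(*)_1$] $\eta$ is above the levels of all members of $X_0$, and each
$t_i$ is thinned at $\eta$, say with the witness $C_i \in \cA_\eta$.
\end{enumerate}
Next,
\begin{enumerate}
\item[$(*)_2$] for each $i$ there is a set $Y'_i$, consisting of one point of
$T_\eta$ from almost every bracket of $(\zeta,y_{t_i})$, such that $B_{t_i}$
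and $C_i \circ Y'_i$ differ by a finite set.
\end{enumerate}
[Why? Write $t_i = \langle A_j : j < \omega\rangle$. For almost every bracket
$I = (l,r)$ we have $A_{j(I)} \subseteq C_i \circ T_\eta$. For such $I$ there
is $n \in T_\eta$ with $b_I = C_i(n)$. Since $A_{j(I)} \subseteq C_i$ and
$b_I = A_{j(I)}(l+1)$, we have $n \ge l+1$. Also $n \le b_I < r$. So $n \in I$.
Let $Y'_i$ be the set of these numbers $n$.]

Choose a finite set $X_1 \supseteq X_0$ of generators of levels $< \eta$ with
$C_1,\dots,C_k \in \cl(X_1)$. Let $\bar Y_1$ be given for $X_1$ by (a) for
$\eta$, and put
\[
\bar Y = \bar Y_1 \conc \langle Y'_1,\dots,Y'_k\rangle,
\]
where the new sets form one layer. Clause $(\alpha)$ holds by $(*)_2$.

For $(\beta)$, let $H$ be a finite set of indices of levels $\ge \xi$. By
$(\beta)$ for $\eta$, the tuple
\[
\bar Y_1 \conc \langle T_\eta\rangle \conc
\langle Z_{\zeta,y_{t_i},\varp} : 1 \le i \le k,\ \varp < 2\rangle
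\conc \bar Z_H
\]
is good. As the tags are distinct, its two middle layers are as in
\ref{contraction}. So $\bar Y \conc \bar Z_H$ is good by \ref{goodprop}(2).
\end{proof}

\begin{claim}\label{proper}
$\bbP_\cA$ is totally proper.
\end{claim}

\begin{proof}
Let $N$ and $A$ be as in \ref{fam}(3). By elementarity we may assume that the
construction of $\cA$ belongs to $N$. Put $\xi = N \cap \omega_1$ and
$\eta_m = \eta^\xi_m$. Then $N \cap \cA \subseteq \cA_\xi$, and
$T_{\eta_m} \in N$ for each $m$. Let $\langle D_k : k < \omega\rangle$ list the
dense subsets of $\bbP_\cA$ which belong to $N$.

We build two towers $t^0,t^1$ of members of $N$, both starting with $A$,
together with numbers $m_0 < m_1 < \dots$. At the beginning of round $n$,
finite initial segments of the two towers have been chosen, and both last
entries belong to $\cA_{\eta_{m_n}}$. We start with any $m_0$ such that
$A \in \cA_{\eta_{m_0}}$. In round $n = 2k + \varp$ we act as follows.
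\begin{enumerate}
\item[(i)] Append to $t^\varp$ an infinite subset of its last entry which
belongs to $N \cap \cA$ and is included in a member of $D_k \cap N$. Choose
$m_{n+1} > m_n$ such that this subset is in $\cA_{\eta_{m_{n+1}}}$.
\item[(ii)] For $m = m_n,\dots,m_{n+1}-1$ in turn, append to $t^{1-\varp}$ the
set $C \circ T_{\eta_m}$, where $C$ is its current last entry.
\end{enumerate}
In (ii) we have inductively $C \in \cA_{\eta_m}$, hence
$C \circ T_{\eta_m} \in \cA_{\eta_{m+1}}$. So the construction can go on, and
$t^{1-\varp}$ is thinned at $\eta_m$ for all $m \in [m_n,m_{n+1})$.

Thus for every $m \ge m_0$, one of the two towers is thinned at $\eta_m$. Since
$\cU$ is an ultrafilter, one of them, say $t$, is admissible. By (i), the
condition $B_t$ is as required.
\end{proof}

\begin{claim}\label{unsplit}
If $\eta < \omega_1$ is a successor and $A \in \cA_\eta$, then $T_\eta \cap A$
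or $T_\eta \setminus A$ is finite.
\end{claim}

\begin{proof}
Suppose that both are infinite. Let $\xi = \eta + \omega$ and
$y \in {}^\omega 2$. By \ref{represent}(b), almost every bracket of $(\xi,y)$
meets both sets. So we can choose $Y'$, consisting of one point of $T_\eta$
from almost every bracket, such that $Y'(n) \in A \iff n \in z$ for all $n$.

By \ref{represent}(a) there is $\bar Y$ with $A \in \cl(\bar Y)$ such that
$\bar Y \conc \langle T_\eta\rangle \conc
\langle Z_{\xi,y,0},Z_{\xi,y,1}\rangle$ is good. Then
$\bar Y \conc \langle Y'\rangle$ is good by \ref{goodprop}(2), and $z$ is in
its closure. This contradicts \ref{goodprop}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $\cA$ is a family closed under $\Gamma$. By \ref{represent}(a) and
\ref{goodprop}(3) we have $z \notin \cA$. The sets $Z_{0,y,0}$ are infinite and
pairwise almost disjoint, so $|\cA| = 2^{\aleph_0}$. Clause (c) is
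\ref{proper}.

For clause (d) we define a $\subseteq^*$-decreasing sequence of infinite sets
$V_\xi \in \cA_{\xi+1}$, for $\xi < \omega_1$. Let $V_0 = \omega$ and
$V_{\xi+1} = V_\xi \circ T_{\xi+1}$. For limit $\xi$, the tower
$t = \langle \bigcap_{m \le j} V_{\eta^\xi_m} : j < \omega\rangle$ is thinned
at every $\eta^\xi_m$, and we let $V_\xi = B_t$.

Let $A \in \cA_{\xi+1}$. Applying \ref{unsplit} to $\{n : V_\xi(n) \in A\}$, we
see that $V_{\xi+1}$ is almost included in $A$ or in its complement. So the
sets $V_\xi$ and the cofinite sets generate a non-principal ultrafilter $\cV$
on $\cA$. Moreover, if a sequence $\langle A_n : n < \omega\rangle$ is coded in
$\cA_{\xi+1}$, then
\begin{enumerate}
\item[$(*)$] $\{n : A_n \in \cV\} = \{n : V_{\xi+1} \subseteq^* A_n\} \in \cA$.
\end{enumerate}

The rest is the usual ultrapower argument, as in \cite{Eng,Gi1}. Let $M$
consist of the functions from $\omega$ to $\omega$ which lie in $\cA$, modulo
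$\cV$. As $\cA$ is arithmetically closed, \L o\'s's theorem holds, so $M$ is a
proper elementary extension of $(\omega,+,\cdot)$. By $(*)$, each subset of
$\omega$ coded in $M$ is in $\cA$. Conversely, $A \in \cA$ is coded by the
function $k \mapsto \sum_{n \in A \cap k} 2^n$.
\end{proof}

\section{Complete and analytic families}\label{limits}

The game for strategic completeness is the following. Two players alternately
choose the terms of a $\subseteq^*$-decreasing $\omega$-sequence of conditions.
The second player wins if some condition is almost included in all of them.

\begin{proof}[Proof of Theorem \ref{limit}]
\underline{Clause (a)}. Fix a recursive bijection
$\# : {}^{\omega>}2 \to \omega$. For infinite $K \subseteq \omega$ and
$x \in {}^\omega 2$ let $K[x] = \{K(\#(x \rest n)) : n < \omega\}$. Note:
\begin{enumerate}
\item[$(*)$] if $B \subseteq^* K[x]$ is infinite, then $x$ is the only real
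with this property, and $x$ is recursive in $B \oplus K$.
\end{enumerate}

Let $z \in {}^\omega 2$ be arbitrary. We run two plays, numbered $0$ and $1$,
against a winning strategy of the second player. Let $K_0$ and $K_1$ be its
first answers in the two plays. Given $K_n$ and $K_{n+1}$, let $x_n$ be the bit
$z(n)$ followed by the characteristic function of $K_{n+1}$. In play $n$ mod
$2$, whose last move so far is $K_n$, the first player moves $K_n[x_n]$, which
is in $\cA$. Let $K_{n+2}$ be the answer.

Let $B_0,B_1 \in \bbP_\cA$ be bounds for the two plays, and put
$w = B_0 \oplus B_1 \oplus K_0 \in \cA$. By $(*)$ and induction on $n$, every
$K_n$ is recursive in $w$. Furthermore, $z(n)$ and $K_{n+1}$ are determined
from $K_n$ by the relation $B_{n \bmod 2} \subseteq^* K_n[x_n]$. As a relation
between a bit and two indices of sets recursive in $w$, this is arithmetical in
$w$. So the sequence of the least indices of the sets $K_n$ is arithmetical in
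$w$, and hence so is $z$. Thus $z \in \cA$.

\smallskip\noindent
\underline{Clause (b)}. Let $A_*$ be the given condition. Let $\cX$ be the
space of $\subseteq^*$-decreasing $\omega$-sequences of conditions extending
$A_*$, with the product of the discrete topologies. Let $L \subseteq \cX$ be
the set of sequences which have a bound in $\bbP_\cA$.

First, $L$ has the Baire property. Indeed, let $f$ map ${}^\omega\omega$
continuously onto the set of infinite members of $\cA$. The set of
$(\bar A,\alpha,\bar m) \in \cX \times {}^\omega\omega \times {}^\omega\omega$
such that $f(\alpha) \setminus m_n \subseteq A_n$ for all $n$ is closed, and
$L$ is its projection. So $L$ is obtained from closed sets by the Souslin
operation, and \cite[29.14]{Ke} applies.

Second, $L$ is not meagre. Let $O_n \subseteq \cX$ be dense and open for
$n<\omega$. By induction choose maximal antichains $I_n$ among the extensions
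of $A_*$, each refining the previous one, and for $A \in I_n$ a finite
decreasing sequence $s_A$ ending with $A$. We demand that the basic open set of
$s_A$ is included in $O_n$, and that $s_A$ properly extends $s_{A'}$ when
$A \subseteq^* A' \in I_{n-1}$. By the assumption on $A_*$, some condition is
almost included in a member $A_n$ of each $I_n$. Then
$\bigcup_n s_{A_n} \in L \cap \bigcap_n O_n$.

So there are a non-empty finite sequence $s$ and dense open sets $O_n$ such
that every member of $\bigcap_n O_n$ which extends $s$ is in $L$. Among the
extensions of the last entry of $s$, the second player now wins as follows. She
keeps a finite sequence extending $s$. In round $n$ she appends her opponent's
move, prolongs the sequence until its basic open set is included in $O_n$, and
plays the last entry. So clause (a) applies.
\end{proof}

\begin{remark}
By \ref{limit}(a), the forcing of Theorem \ref{main} is totally proper but is
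not strategically $\aleph_1$-complete. In particular, we could not have added
bounds to all towers in \ref{gen}. We leave open whether an uncountable Borel
family other than $\cP(\omega)$ can be proper. By \ref{limit}(b), its forcing
would have to add new $\omega$-sequences.
\end{remark}

\begin{thebibliography}{KuSh23}

\bibitem[BBH94]{BBH} V. Bergelson, A. Blass and N. Hindman, \emph{Partition
theorems for spaces of variable words}, Proc. London Math. Soc. \textbf{68}
(1994), 449--476.

\bibitem[En08]{En} A. Enayat, \emph{A standard model of Peano arithmetic with
no conservative elementary extension}, Ann. Pure Appl. Logic \textbf{156}
(2008), 308--318.

\bibitem[EnSh11]{EnSh} A. Enayat and S. Shelah, \emph{An improper
arithmetically closed Borel subalgebra of $\cP(\omega)$ mod FIN}, Topology
Appl. \textbf{158} (2011), 2495--2502.

\bibitem[Eng04]{Eng} F. Engstr\"om, \emph{Expansions, omitting types, and
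standard systems}, Ph.D. thesis, 2004, arXiv:math/0410523.

\bibitem[Gi08]{Gi1} V. Gitman, \emph{Scott's problem for proper Scott sets},
J. Symbolic Logic \textbf{73} (2008), 845--860.

\bibitem[Gi09]{Gi2} V. Gitman, \emph{Proper and piecewise proper families of
reals}, Math. Log. Q. \textbf{55} (2009), 542--550.

\bibitem[GS98]{GS} M. Groszek and T. Slaman, \emph{A basis theorem for perfect
sets}, Bull. Symbolic Logic \textbf{4} (1998), 204--209.

\bibitem[HS98]{HS} N. Hindman and D. Strauss, \emph{Algebra in the
Stone--\v{C}ech compactification}, de Gruyter, 1998.

\bibitem[Ke95]{Ke} A. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem[KN82]{KN} J. Knight and M. Nadel, \emph{Models of arithmetic and
closed ideals}, J. Symbolic Logic \textbf{47} (1982), 833--840.

\bibitem[KuSh23]{KuSh} A. Kumar and S. Shelah, \emph{Large Turing independent
sets}, Proc. Amer. Math. Soc. \textbf{151} (2023), 355--367.

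\bibitem[Lo76]{Lo} A. Louveau, \emph{Une m\'ethode topologique pour l'\'etude
de la propri\'et\'e de Ramsey}, Israel J. Math. \textbf{23} (1976), 97--116.

\bibitem[Sh:960]{Sh} S. Shelah, \emph{Preserving old
$([\omega]^{\aleph_0},\supseteq^*)$ is proper}, arXiv:1005.2802.

\bibitem[So69]{So} R. Soare, \emph{Sets with no subset of higher degree},
J. Symbolic Logic \textbf{34} (1969), 53--56.

\bibitem[VW98]{VW} B. Veli\v{c}kovi\'c and W. H. Woodin, \emph{Complexity of
reals in inner models of set theory}, Ann. Pure Appl. Logic \textbf{92} (1998),
283--295.

\end{thebibliography}

\end{document}
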